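\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\vp}{\varepsilon}
\newcommand{\ovl}{\overline}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Simultaneous similarity constants and\\ bounded generation of tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A_1,\dots,A_n$ be infinite dimensional unital $C^*$-algebras and let
$u_i\colon A_i\to B(H)$ be completely bounded homomorphisms with commuting ranges.
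For $S\subset\{1,\dots,n\}$, let $c(S)$ be the least value of $\|\xi\|\|\xi^{-1}\|$
for which $\xi u_i(\cdot)\xi^{-1}$ is a $*$-homomorphism for all $i\in S$.
We determine exactly which set functions $c$ occur. Besides the obvious constraints
there is only one: $c(S\cup T)\le c(S)c(T)^2$ when the algebras indexed by $T$ are
nuclear. In particular, simultaneous similarity of any $n-1$ members of such a family
forces that of all $n$ iff one of the algebras is nuclear. We also determine which
products of partial tensor products generate $A_1\otimes\cdots\otimes A_n$ boundedly.
The length over the $n$ factors is $2n-1$ if at most one factor is non-nuclear, and is
infinite otherwise.
\end{abstract}

\section*{Introduction}

In 1983, Haagerup \cite{H1} proved that a homomorphism from a $C^*$-algebra into
$B(H)$ is similar to a $*$-homomorphism iff it is completely bounded (c.b.\ in short).
When several c.b.\ homomorphisms have commuting ranges, one would like a single
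similarity to work for all of them. Pisier \cite[Th.~1]{P4} showed that $A$ is
nuclear iff this is possible for the pair $(A,B)$ whatever the $C^*$-algebra $B$.
It is enough to test one $B$ if that algebra is ``liberal'', which means that the
spans of $n$ free generators factor uniformly through the commutant of some
representation of $B$. He asked whether every non-nuclear $B$ would serve.

We will solve the general quantitative problem, for any number of algebras.
Let $I=\{1,\dots,n\}$, let $(A_i)_{i\in I}$ be unital $C^*$-algebras, and put
\[
\N=\{i\in I\mid A_i\text{ is nuclear}\}.
\]
A {\it commuting family} $u=(u_i)_{i\in I}$ consists of unital c.b.\ homomorphisms
$u_i\colon A_i\to B(H)$ with mutually commuting ranges. For $S\subset I$ we set
\[
c_u(S)=\inf\{\|\xi\|\|\xi^{-1}\|\mid \xi u_i(\cdot)\xi^{-1}
\text{ is a $*$-homomorphism for all } i\in S\},
\]
with $\inf\emptyset=\infty$. The $u_i$ ($i\in S$) are called {\it simultaneously
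similar} (to $*$-homomorphisms) if $c_u(S)<\infty$.

\begin{thm}\label{main}
Assume that every $A_i$ is infinite dimensional. A function $c$ from the subsets of
$I$ to $[1,\infty]$ equals $c_u$ for some commuting family $u$ iff it has the
following three properties.
\begin{itemize}
\item[(i)] $c$ is non-decreasing, $c(\emptyset)=1$, and $c(\{i\})<\infty$ for all $i$.
\item[(ii)] If $c(\{i\})=1$ for all $i\in S$, then $c(S)=1$.
\item[(iii)] $c(S\cup T)\le c(S)\,c(T)^2$ for all $S\subset I$ and $T\subset\N$.
\end{itemize}
\end{thm}

The necessity of (i) and (ii) is clear, and that of (iii) is the estimate used in
\cite{P4}. None of these needs the assumption on the dimension. The new part is the
converse: no other relation holds, and the only feature of the algebras that matters
is which of them are nuclear.

\begin{rem}\label{two}
Take $n=2$ and write $a=c(\{1\})$, $b=c(\{2\})$. If $\max(a,b)>1$, then $c(\{1,2\})$
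can be any number between $\max(a,b)$ and an upper limit, which is attained. The
limit is $\min(a^2b,ab^2)$ if both algebras are nuclear, $a^2b$ if only $A_1$ is, and
$\infty$ if neither is. The last case answers Pisier's question. It also confirms the
suggestion, made after \cite[Th.~1]{P4}, that simultaneous similarity for one fixed
pair implies $A_1\otimes_{\min}A_2=A_1\otimes_{\max}A_2$.
\end{rem}

\begin{cor}\label{helly}
Let $n\ge2$. For arbitrary unital $C^*$-algebras $A_1,\dots,A_n$, the following are
equivalent.
\begin{itemize}
\item[(i)] At least one $A_i$ is nuclear.
\item[(ii)] A commuting family is simultaneously similar as soon as any $n-1$ of its
members are.
\item[(iii)] For some $\vp>0$, (ii) holds for the families in which $u_2,\dots,u_n$
are $*$-homomorphisms and $c_u(S)\le1+\vp$ for all $S\ne I$.
\end{itemize}
\end{cor}

\begin{proof}
The inequality in Theorem \ref{main} gives (i) $\Rightarrow$ (ii), and
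(ii) $\Rightarrow$ (iii) is trivial. If (i) fails, all the algebras are infinite
dimensional and $\N=\emptyset$. Apply Theorem \ref{main} with $c(I)=\infty$,
$c(S)=1+\vp$ if $1\in S\ne I$, and $c(S)=1$ if $1\notin S$.
\end{proof}

\begin{cor}\label{groups}
Let $G_1,\dots,G_n$ ($n\ge2$) be non-amenable discrete groups and let $\vp>0$.
Then $G_1\times\cdots\times G_n$ has a non-unitarizable representation, uniformly
bounded by $1+\vp$, which is unitarizable on the product of any $n-1$ of the factors.
\end{cor}

\begin{proof}
The algebras $C^*(G_i)$ are non-nuclear. Restrict to the groups a family for which
(iii) in Corollary \ref{helly} fails.
\end{proof}

The last part of the paper concerns bounded generation, in the sense of
\cite{P1,P4}. Given subsets $S_1,\dots,S_d$ of $I$, we ask whether matrices over
$A_1\otimes\cdots\otimes A_n$ can be factored boundedly as $x_1\cdots x_d$, where the
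entries of $x_t$ involve only the $A_i$ with $i\in S_t$. This happens iff, for some
$t$, every index missing from $S_t$ is nuclear and occurs on both sides of position
$t$. Allowing sums of such products does not help (Theorem \ref{gen}). We deduce the
exact length of the tensor product over its factors (Corollary \ref{len}).

The closest recent result is due to Pisier and Roydor \cite{PR}. They prove that all
c.b.\ homomorphisms from all $C^*$-algebras into a von Neumann algebra $M$ are similar
to $*$-homomorphisms within $M$ iff $M$ is the direct sum of a finite algebra and an
injective one. There, as in \cite[Th.~1]{P4}, one of the two algebras involved is
allowed to vary, whereas here all are prescribed. Consequences of finite length for
$A\otimes_{\max}B$ are given in \cite{Pp}. The solutions of the Dixmier and Kadison
problems \cite{O1,O2} concern one group or algebra at a time. We use neither, except
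for \cite{O2} in Remark \ref{scalar}.

Several ingredients are borrowed. Building derivations by splitting unitaries into a
row part and a column part goes back to \cite{BF,HP,P4}. The passage between
homomorphisms and factorizations, and the interpolation of similarities, follow
\cite{P1,P2}. Lemma \ref{amp} is a form of the amplification theorem of Jeronimo,
Mittal, Roy and Wigderson \cite{JMRW}, which rests on work of Ben-Aroya and Ta-Shma
\cite{BT,TS}. The main new step is Proposition \ref{sync}. It constructs unitaries in
a tensor product of non-injective algebras whose row and column parts are almost the
same, whichever factor is used to compute them. No free subalgebra is needed.

\section*{Notation and Background}

Homomorphisms are unital, and representations are $*$-homomorphisms. For $S\subset I$
we denote by $A_S$ the minimal tensor product of the $A_i$ ($i\in S$), viewed inside
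$A_I$, with $A_\emptyset=\bb C$. The symbol $\E$ denotes the average over a finite
set, and $[x,y]=xy-yx$. Linear maps are applied to matrices entrywise.

By \cite{H1}, a c.b.\ homomorphism $u$ on a $C^*$-algebra satisfies
\begin{equation}\label{haa}
\|u\|_{cb}=\min\{\|\xi\|\|\xi^{-1}\|\mid \xi u(\cdot)\xi^{-1}
\text{ is a $*$-homomorphism}\},
\end{equation}
and the minimum is attained at a positive $\xi$. Thus $c_u(S)$ is the c.b.\ norm
(possibly infinite) of the product of the $u_i$ ($i\in S$) on the maximal tensor
product. In particular, for a direct sum of commuting families $c_u$ is the supremum
of the functions of the summands. A c.b.\ homomorphism $u$ on $A_I$ defines a
commuting family by restriction, and then $c_u(S)=\|u_{|A_S}\|_{cb}$.

Let $A$ be nuclear and let $u,v$ be c.b.\ homomorphisms on $A,B$ with commuting
ranges. Their product satisfies
\begin{equation}\label{nuc}
\|u\cdot v\colon A\otimes_{\max}B\to B(H)\|_{cb}\le\|u\|_{cb}^2\|v\|_{cb},
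\end{equation}
see \cite[Th.~12.1]{P3} and the proof of \cite[Th.~1]{P4}. We also use two standard
characterizations of nuclearity (see \cite{BO}): $\pi(A)'$ is injective for every
representation $\pi$; and the identity of $A$ is a pointwise limit of compositions of
unital completely positive (u.c.p.) maps $A\to M_k\to A$.

\begin{defn}
A {\it word} of length $d\ge1$ is a sequence $w=(S_1,\dots,S_d)$ of subsets of $I$.
A position $t$ is a {\it pivot} of $w$ if
\[
I\setminus S_t\ \subset\ \N\cap\bigcup\nolimits_{s<t}S_s\cap\bigcup\nolimits_{s>t}S_s .
\]
For a c.b.\ map $f\colon A_I\to B(H)$, we denote by $\|f\|_w$ the least $C$ such that
$\|f(x_1\cdots x_d)\|\le C\prod\|x_t\|$ whenever the $x_t$ are rectangular matrices of
compatible sizes, $x_t$ having its entries in $A_{S_t}$.
\end{defn}

Clearly $\|f\|_w\le\|f\|_{cb}$. By the Christensen--Sinclair and Paulsen--Smith
factorization theorem (see \cite[Ch.~5]{P3}), there are Hilbert spaces $K_{w,t}$
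($0\le t\le d$) with $K_{w,0}=K_{w,d}=H$, and complete contractions
$\theta_{w,t}\colon A_{S_t}\to B(K_{w,t},K_{w,t-1})$, such that
\begin{equation}\label{cs}
f(x_1\cdots x_d)=\|f\|_w\ \theta_{w,1}(x_1)\cdots\theta_{w,d}(x_d)
\qquad(x_t\in A_{S_t}).
\end{equation}

For a tuple $x=(x_1,\dots,x_m)$ of unitaries on $H$ we put
\[
\rho(x)=\|\E_a\, x_a\otimes\ovl{x_a}\|_{\min}.
\]
This is the norm of $y\mapsto\E_a\, x_ayx_a^*$ on the Hilbert--Schmidt class of $H$.
Finally, for a finite family $y=(y_g)$ of operators we write
$\|y\|_R=\|\E_g\, y_gy_g^*\|^{1/2}$ and $\|y\|_C=\|\E_g\, y_g^*y_g\|^{1/2}$.

\section*{Proof of the main result}

We will deduce Theorem \ref{main} from the next statement, which is proved in the two
following sections.

\begin{thm}\label{test}
Assume that every $A_i$ is infinite dimensional and let $0<\vp\le1/4$. There is a
c.b.\ map $f\colon A_I\to B(H)$ such that $\|f\|_{cb}\ge1/2$ and
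$\|f\|_w\le2d\vp$ for every $d\ge 1$ and every word $w$ of length $d$ without a pivot.
\end{thm}

We first realize the prescribed constants up to a factor depending only on $n$.

\begin{lem}\label{real}
Assume that every $A_i$ is infinite dimensional. Let $r$ be a non-decreasing real
function on the subsets of $I$, with $r(\emptyset)=0$ and $r(S\cup T)\le r(S)+2r(T)$
for $T\subset\N$. There is a c.b.\ homomorphism $u$ on $A_I$ such that
\[
c_u(S)\le2^{n+2}e^{r(S)}\quad(S\subset I)
\qquad\text{and}\qquad c_u(I)\ge2^{-(n+2)}e^{r(I)}.
\]
\end{lem}

\begin{proof}
Suppose that $w=(S_1,\dots,S_d)$ has a pivot $t$. Then $I$ is the union of $S_t$ and
the sets $S_s\cap\N$ with $s<t$, so that $r(I)\le r(S_t)+2\sum_{s<t}r(S_s)$. The same
holds with $s>t$. Averaging the two inequalities gives
\begin{equation}\label{cost}
r(I)\le r(S_1)+\cdots+r(S_d).
\end{equation}
Let $f$ be given by Theorem \ref{test} with $\vp=e^{-r(I)}/4$. Put
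\[
\gamma(S)=2^{n+1}e^{r(S)},\qquad a_w=\|f\|_w\big/\gamma(S_1)\cdots\gamma(S_d).
\]
Every word of length $d$ satisfies $a_w\le d\,2^{-(n+1)d}e^{-r(I)}\|f\|_{cb}$.
This follows from \eqref{cost} if $w$ has a pivot, and from Theorem \ref{test}
otherwise. There are $2^{nd}$ words of length $d$, so
\begin{equation}\label{sum}
\sum\nolimits_w a_w\le2e^{-r(I)}\|f\|_{cb}.
\end{equation}

Let $\cl K$ be the direct sum of the spaces $K_{w,t}$ in \eqref{cs}, over all $w$ and
$t$. For $x\in A_S$, let $\Theta_S(x)\in B(\cl K)$ map $K_{w,t}$ to $K_{w,t-1}$ by
$\gamma(S)\theta_{w,t}(x)$ when $t\ge1$ and the $t$-th term of $w$ is $S$, and let it
vanish on the other summands. Then $\|\Theta_S\|_{cb}\le\gamma(S)$. Define
$V,W\colon H\to\cl K$ as follows. For each $w$, of length $d$ say, $Vh$ has the
component $a_w^{1/2}h$ in $K_{w,0}$, and $Wh$ has the component $a_w^{1/2}h$ in
$K_{w,d}$. All other components are zero. Then $\|V\|\|W\|=\sum a_w$, and for every
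word
\begin{equation}\label{coef}
V^*\Theta_{S_1}(x_1)\cdots\Theta_{S_d}(x_d)W=f(x_1\cdots x_d).
\end{equation}

Let $\cl K_1$ be the closed span of the vectors
$\Theta_{S_1}(x_1)\cdots\Theta_{S_d}(x_d)Wh$, with $d\ge1$. Let $\cl K_0$ be the
largest subspace of $\cl K_1\cap\ker V^*$ that is invariant under all the
$\Theta_S(x)$. By \eqref{coef}, the class of such a vector in the Hilbert space
$\cl K_1/\cl K_0$ depends only on $h$ and on $y=x_1\cdots x_d$. Denote it by $(y;h)$.
The operator induced by $\Theta_S(x)$ on $\cl K_1/\cl K_0$ takes $(y;h)$ to $(xy;h)$.
Hence $\Theta_I$ induces a unital homomorphism $u$ on $A_I$, whose restriction to
$A_S$ is induced by $\Theta_S$. This gives $c_u(S)\le\gamma(S)$.

Finally, $V^*$ passes to the quotient and $f(x)h=V^*u(x)(1;h)$. Since $(1;h)$ is the
class of $\Theta_\emptyset(1)Wh$, we find
$\|f\|_{cb}\le2^{n+1}\|V\|\|W\|\|u\|_{cb}$. The lower bound now follows from
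\eqref{sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a commuting family, (i) and (ii) follow from \eqref{haa}. For (iii), apply
\eqref{nuc} to the nuclear algebra $A_T$ and to the maximal tensor product of the
$A_i$ with $i\in S\setminus T$.

Conversely, let $c$ satisfy (i), (ii) and (iii). Taking direct sums, we see that it
suffices to prove the following. Given $Q\subset I$ and $1\le b<c(Q)$, there is a
commuting family $v$ with $c_v\le c$ everywhere and $c_v(Q)\ge b$. Moreover, it is
enough to construct $v$ for the algebras indexed by $Q$. Indeed, we may let the others
act through a representation on a separate tensor factor, and the resulting family has
the constants $c_v(S\cap Q)$. So we may assume $Q=I$.

Choose a finite $b'$ with $b<b'\le c(I)$ and set $r(S)=\log\min(c(S),b')$. Let
$I_0=\{i\mid r(\{i\})=0\}$. By (ii) we have $r(I_0)=0$, so $I_0\ne I$. Let $r_0>0$ be
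the least value of $r(\{i\})$ for $i\notin I_0$. For $R\ge1$, apply Lemma \ref{real}
to the function $Rr$. Conjugate the resulting homomorphism by an operator of condition
number at most $2^{n+2}$, so as to make it a $*$-homomorphism on $A_{I_0}$. With
$\kappa=2(n+2)\log2$, we obtain a c.b.\ homomorphism $u$ on $A_I$ such that
\[
c_u(I_0)=1,\qquad \log c_u(S)\le Rr(S)+\kappa,\qquad \log c_u(I)\ge Rr(I)-\kappa .
\]
Write $u=\xi^{-1}\pi(\cdot)\xi$, where $\pi$ is a representation, $\xi>0$ and
$\|\xi\|\|\xi^{-1}\|=c_u(I)$. Put
\[
v=\xi^{-\theta}\pi(\cdot)\xi^{\theta},\qquad \theta=(R+\kappa/r_0)^{-1}.
\]
The three lines lemma, applied to $z\mapsto\xi^{-z}\pi(x)\xi^z$ for a matrix $x$ over
$A_S$, gives $c_v(S)\le c_u(S)^\theta$. If $S\subset I_0$, this says $c_v(S)=1$.
Otherwise $r(S)\ge r_0$, and hence $\log c_v(S)\le\theta(Rr(S)+\kappa)\le r(S)$. Thus
$c_v\le c$.

On the other hand, $u=\xi^{\theta-1}v(\cdot)\xi^{1-\theta}$ yields
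$c_u(I)\le c_u(I)^{1-\theta}c_v(I)$. Therefore
$\log c_v(I)\ge\theta(Rr(I)-\kappa)$. The right side tends to $\log b'$ as
$R\to\infty$, so $c_v(I)\ge b$ for large $R$.
\end{proof}

\begin{rk}
The same proof applies to an infinite family of algebras, with $c$ defined on the
finite subsets of the index set. By \eqref{haa}, the constant of an infinite subset is
the supremum of the constants of its finite subsets.
\end{rk}

\section*{Derivations on a product of non-nuclear $C^*$-algebras}

The first lemma is the only place where non-nuclearity enters.

\begin{lem}\label{gap}
Let $A$ be a non-nuclear unital $C^*$-algebra. There are a representation $\pi$ of
$A$, a state $\tau$ on $\pi(A)'$ and unitaries $v_1,\dots,v_k\in\pi(A)'$ such that
$\rho(v)<1$ and $\tau(v_ayv_a^*)=\tau(y)$ for all $a$ and all $y\in\pi(A)'$.
\end{lem}

\begin{proof}
Choose $\pi_0$ such that $M=\pi_0(A)'$ is not injective. Let
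$P\subset M\ovl\otimes B(L_2(\bb R))$ be the crossed product of $M$ by a modular
group. Recall from \cite[Ch.~X and XII]{T} that $P$ is semifinite, that $M$ is the
fixed point algebra of an action of $\bb R$ on $P$, and that $P$ is the fixed point
algebra of an action of $\bb R$ on $M\ovl\otimes B(L_2(\bb R))$. Averaging with an
invariant mean, we see that $P$ is not injective and that there is a conditional
expectation $\cl E$ from $M\ovl\otimes B(L_2(\bb R))$ onto $P$.

The projections of finite trace in $P$ increase to $1$, so $pPp$ is non-injective for
one of them. By \cite[Lemma 2.2]{H2}, a non-injective finite von Neumann algebra has a
nonzero central summand containing a tuple of unitaries with $\rho(v)<1$. After
decreasing $p$, we may thus assume that $pPp$ contains such a tuple. Let $\pi$ be the
restriction of $\pi_0\otimes1$ to the range of $p$. Its commutant is
$p(M\ovl\otimes B(L_2(\bb R)))p$. Take for $\tau$ the composition of $\cl E$ with the
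normalized trace of $pPp$.
\end{proof}

Next we improve $\rho(v)<1$ to a bound close to that of free unitaries. The result is
essentially in \cite{JMRW}. We include a short proof along the lines of \cite{BT,TS},
using the small bias sets of \cite{AGHP}.

\begin{lem}\label{amp}
Let $k\ge2$ be a power of $2$ and let $\eta>0$. There are $m\ge2$ and a list of $m$
monomials in $k$ non-commuting variables with the following property. For any
unitaries $v_1,\dots,v_k$ with $\rho(v)\le1/2$, the values $x_1,\dots,x_m$ of these
monomials satisfy $3m\rho(x)\le m^{1/2+\eta}$.
\end{lem}

\begin{proof}
Write $k=2^b$, fix an integer $s\ge2$ with $1/(2s)<\eta$, and put $D=bs^2$. Let
$\bb F$ be the field with $q=2^h>D$ elements. The $k^{hs}$ products of $hs$ of the
$v_a$ can be indexed by $Y=\bb F^{bs}$. Call them $v(y)$, and put
$U(y)=v(y)\otimes\ovl{v(y)}$. Then $\|\E_yU(y)\|\le q^{-s}$.

Let $X=Y^s=\bb F^D$. On $L_2(X;H\otimes\ovl H)$ consider the operator
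\[
(EF)(z)=\E_{\alpha,\beta\in\bb F}\ F\big(z+\beta(1,\alpha,\dots,\alpha^{D-1})\big).
\]
It is a Fourier multiplier. Its value at a nontrivial character is the proportion of
$\alpha\in\bb F$ that are roots of some nonzero polynomial of degree $<D$. Hence
$E=\Pi+E_0$, where $\Pi$ is the projection onto the constants, $E_0\Pi=0$, and
$\|E_0\|\le\lambda:=D/q$. For $1\le t\le s$, let $\Delta_t$ be the operator of
multiplication by $U(z_t)$, where $z=(z_1,\dots,z_s)\in Y^s$. We claim that
\[
\|E\Delta_1E\Delta_2\cdots E\Delta_s\|\le2^s\lambda^{s-1}.
\]
Expand the product into $2^s$ terms using $E=\Pi+E_0$. A term containing $\Pi$ at most
once has norm at most $\lambda^{s-1}$. Any other term contains either a factor
$\Pi\Delta_t\Pi$, of norm at most $q^{-s}\le\lambda^{s-1}$, or a factor
$\Pi\Delta_tE_0\cdots E_0\Delta_{t'}\Pi$ with $t<t'$ and no $\Pi$ in between. The
latter vanishes. Indeed, the functions in the range of $E_0\Delta_{t'}\Pi$ have mean
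zero in the variable $z_{t'}$, and this property is preserved by $E_0$ and by
$\Delta_{t''}$ for $t''\ne t'$. This proves the claim.

The compression of $(E\Delta_1\cdots E\Delta_s)^p$ to the constants is an average of
operators $x_a\otimes\ovl{x_a}$. Each $x_a$ is a monomial, determined by a starting
point in $X$ and $sp$ pairs $(\alpha,\beta)$. So we have $m=q^{D+2sp}$ monomials with
$\rho(x)\le(2^s\lambda^{s-1})^p$. Letting $p\to\infty$ and then $q\to\infty$, we get
\[
\frac{\log\big(3(2^s\lambda^{s-1})^p\big)}{\log m}\longrightarrow-\frac12+\frac1{2s}.
\]
The lemma follows.
\end{proof}

\begin{lem}\label{weight}
Let $x_1,\dots,x_m$ be unitaries on $H$ and let $\Lambda>0$ satisfy
$3m\rho(x)\le\Lambda$. There is a bounded injective operator $\sigma\ge0$ on $H$, with
an orthonormal basis of eigenvectors, such that
$\sum x_a\sigma x_a^*\le\Lambda\sigma$ and $\sum x_a^*\sigma x_a\le\Lambda\sigma$.
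\end{lem}

\begin{proof}
Since $H$ is a direct sum of separable reducing subspaces, we may assume it separable.
The map $\Psi(y)=\sum(x_ayx_a^*+x_a^*yx_a)$ preserves positivity and has norm at most
$2\Lambda/3$ on the Hilbert--Schmidt class. Take an injective Hilbert--Schmidt
operator $\sigma_0\ge0$ and let $\sigma=\sum_{t\ge0}\Lambda^{-t}\Psi^t(\sigma_0)$.
Then $\sigma\ge\sigma_0$ and $\Psi(\sigma)=\Lambda(\sigma-\sigma_0)$.
\end{proof}

We come to the main construction.

\begin{pro}\label{sync}
Let $B_1,\dots,B_\nu$ ($\nu\ge1$) be non-nuclear unital $C^*$-algebras, let $B$ be
their minimal tensor product, and let $\vp>0$. There are a representation
$\pi\colon B\to B(H)$, a finite Abelian group $G$, unitaries $U_g\in\pi(B)'$ and
operators $T_g\in B(H)$ ($g\in G$) with the following properties.
\begin{itemize}
\item[(i)] $\|(T_g)\|_R\le\vp$ and $\|(U_g-T_g)\|_C\le\vp$.
\item[(ii)] For all $j$ and $g$, there is an operator $T_g^j$ that commutes with
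$\pi(B_{j'})$ for every $j'\ne j$ and satisfies $\|T_g-T_g^j\|\le\vp$.
\item[(iii)] For any $\eta>0$ there is a normal state $\varphi$ on $\pi(B)'$ such that
$\|\varphi(U_g\cdot U_g^*)-\varphi\|\le\eta$ for all $g$.
\end{itemize}
\end{pro}

\begin{proof}
Apply Lemma \ref{gap} to each $B_j$, obtaining a representation $\pi_j$ on $H_j$, a
state $\tau_j$ and a tuple of unitaries. Add copies of $1$ to the tuples, so that
their sizes are the same power of $2$, and then pass to all products of a fixed large
length. In this way we may assume that $\rho\le1/2$ for each tuple.

Fix an integer $\ell\ge8$. Lemma \ref{amp} with $\eta=1/\ell$ and Lemma \ref{weight}
give an integer $m\ge2$, unitaries $x_a^j\in\pi_j(B_j)'$ ($a\in\bb Z/m$) that leave
$\tau_j$ invariant, and operators $\sigma_j$ on $H_j$, such that
\begin{equation}\label{super}
\sum\nolimits_a x_a^j\sigma_jx_a^{j*}\le\Lambda\sigma_j,\qquad
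\sum\nolimits_a x_a^{j*}\sigma_jx_a^j\le\Lambda\sigma_j,\qquad
\Lambda=m^{1/2+1/\ell}.
\end{equation}
Let $H=\bb C^m\otimes H_1\otimes\cdots\otimes H_\nu$ and
$\pi=1\otimes\pi_1\otimes\cdots\otimes\pi_\nu$. An operator on one of the factors will
also be viewed as an operator on $H$. Let $F\in M_m$ be the unitary Fourier matrix and
let $G=(\bb Z/m)^\ell$. For $b\in\bb Z/m$ and $g\in G$, put
\[
D_b=\sum\nolimits_a e_{aa}\otimes x^1_{a+b}\otimes\cdots\otimes x^\nu_{a+b},
\qquad U_g=FD_{g_1}FD_{g_2}\cdots FD_{g_\ell}.
\]
The $U_g$ are unitaries in
$\pi(B)'=M_m\ovl\otimes\,\pi_1(B_1)'\ovl\otimes\cdots\ovl\otimes\,\pi_\nu(B_\nu)'$.

We first check (iii). Approximate $\tau_j$ in the weak$*$ topology by normal states
and pass to convex combinations. This gives normal states $\varphi_j$ that are as
close as we wish, in norm, to being invariant under the $x_a^j$. The tensor product of
the normalized trace of $M_m$ with $\varphi_1,\dots,\varphi_\nu$ is invariant under
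$F$ and almost invariant under each $D_b$. Hence it is almost invariant under each
$U_g$.

For the other two properties we use Schur multipliers. Fix a product orthonormal basis
$(e_p)$ of $H$ such that $\sigma_je_p=e^{\lambda_j(p)}e_p$, and put
$\omega_j(p,q)=\lambda_j(p)-\lambda_j(q)$. For a function $\phi(p,q)$ and an operator
$y$, let $\phi\bullet y$ be the matrix $(\phi(p,q)y_{pq})$. Thus
$e^{z\omega_j}\bullet y$ is the matrix of $\sigma_j^zy\sigma_j^{-z}$, and for
imaginary $z$ it is a unitary conjugate of $y$. Norm estimates for these matrices are
checked on finitely supported vectors. The corresponding coefficients are entire in
$z$ and bounded on vertical strips, so the three lines lemma applies. Note that an
inequality $\sum y_a\sigma_jy_a^*\le C\sigma_j$ says that the row
$(e^{-\omega_j/2}\bullet y_a)_a$ has norm at most $C^{1/2}$. Likewise
$\sum y_a^*\sigma_jy_a\le C\sigma_j$ says that the column
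$(e^{\omega_j/2}\bullet y_a)_a$ has norm at most $C^{1/2}$. Put
\[
\alpha=(\ell/2-1)\log m,\qquad \beta=3\log m .
\]
Both numbers are at least $2$.

By \eqref{super}, $\sum_bD_b\sigma_jD_b^*\le\Lambda\sigma_j$, and $F$ commutes with
$\sigma_j$. Hence
$\E_gU_g\sigma_jU_g^*\le(\Lambda/m)^\ell\sigma_j=e^{-\alpha}\sigma_j$, and similarly
with $U_g^*$ in place of $U_g$. Interpolating with the trivial bound at $\theta=0$, we
obtain for $0\le\theta\le1/2$
\begin{equation}\label{rc}
\|(e^{-\theta\omega_j}\bullet U_g)\|_R\le e^{-\alpha\theta},\qquad
\|(e^{\theta\omega_j}\bullet U_g)\|_C\le e^{-\alpha\theta}.
\end{equation}

We now compare two factors $j\ne j'$. For $a\in G$, write
$x^j_a=x^j_{a_1}\cdots x^j_{a_\ell}$. Expanding $U_g$, we find
\[
U_g=\sum\nolimits_{a\in G}C_a\otimes x^j_{a+g}\otimes x^{j'}_{a+g},
\]
where $C_a$ acts on the remaining factors. It is the tensor product of
$Fe_{a_1a_1}\cdots Fe_{a_\ell a_\ell}$ with a unitary, so
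$\|C_a\|=m^{-(\ell-1)/2}$. It follows that $e^{(\omega_{j'}-\omega_j)/2}\bullet U_g$
is the product of the row $(e^{-\omega_j/2}\bullet x^j_{a+g})_a$, the diagonal matrix
$(C_a)_a$ and the column $(e^{\omega_{j'}/2}\bullet x^{j'}_{a+g})_a$. Iterating
\eqref{super}, we see that this row and this column have norm at most
$\Lambda^{\ell/2}$. Therefore
\[
\|e^{(\omega_{j'}-\omega_j)/2}\bullet U_g\|\le\Lambda^\ell m^{-(\ell-1)/2}
=m^{3/2}=e^{\beta/2}.
\]
The point is that this bound, as a power of $m$, does not grow with $\ell$. We may
exchange $j$ and $j'$, and $\|U_g\|=1$. So the three lines lemma gives
\[
\|e^{z(\omega_{j'}-\omega_j)}\bullet U_g\|\le e^{\beta|\Re z|}\qquad(|\Re z|\le1/2).
\]
By Cauchy's inequality on circles of radius $1/\beta$, the derivative in $z$ has norm
at most $e\beta$ on the imaginary axis. Integrating, and then applying the isometric
multiplier $e^{it\omega_j}$, we get
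\begin{equation}\label{bern}
\|(e^{it\omega_{j'}}-e^{it\omega_j})\bullet U_g\|\le e\beta|t|\qquad(t\in\bb R).
\end{equation}

Let $\theta=(\alpha\beta)^{-1/2}\le1/2$ and define
\[
T_g^j=\frac{e^{-\theta\omega_j}}{2\cosh\theta\omega_j}\bullet U_g
=\frac{1-\tanh\theta\omega_j}{2}\bullet U_g,
\qquad\text{so that}\qquad
U_g-T_g^j=\frac{e^{\theta\omega_j}}{2\cosh\theta\omega_j}\bullet U_g .
\]
We use the classical formulas
\[
\frac1{\cosh x}=\int_{-\infty}^\infty\frac{e^{itx}\,dt}{2\cosh(\pi t/2)},\qquad
\tanh x=\int_0^\infty\frac{\sin tx}{\sinh(\pi t/2)}\,dt,\qquad
\int_0^\infty\frac{t\,dt}{\sinh(\pi t/2)}=1 .
\]
The first shows that the multiplier $1/\cosh\theta\omega_j$ is an average of unitary
conjugations. Hence, by \eqref{rc}, the $T_g^j$ are bounded operators and
\[
\|(T_g^j)\|_R\le e^{-\alpha\theta},\qquad \|(U_g-T_g^j)\|_C\le e^{-\alpha\theta}.
\]
The other two formulas, together with \eqref{bern}, give
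$\|T_g^j-T_g^{j'}\|\le e\beta\theta/2$.

If $P,P'$ are eigenprojections of $\sigma_j$, then $PT_g^jP'$ is a scalar multiple of
$PU_gP'$. For $j'\ne j$, the operators $P$, $P'$ and $U_g$ commute with $\pi(B_{j'})$,
and hence so does $T_g^j$. Finally,
\[
\alpha\theta=(\beta\theta)^{-1}=\big((\ell-2)/6\big)^{1/2}.
\]
Thus (i) and (ii) hold with $T_g=T_g^1$ when $\ell$ is large enough.
\end{proof}

The derivations implemented by the $T_g$ are not small.

\begin{lem}\label{low}
In the situation of Proposition \ref{sync}, the map
$(y_g)\mapsto\E_g[\pi(y_g),T_g]$, from $\ell_\infty(G;B)$ to $B(H)$, has c.b.\ norm at
least $1-2\vp$.
\end{lem}

\begin{proof}
Let $M=\pi(B)'$ and take $\varphi$ as in (iii). In the standard form of $M$, let
$\zeta$ be the vector of the positive cone that represents $\varphi$, let $\cl J$ be
the modular conjugation, and put $a_g=\cl JU_g^*\cl J$. The Powers--St\o rmer
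inequality, which bounds the squared distance of two vectors of the cone by the
distance of their functionals (see \cite{H3}), gives
\[
\|U_g\zeta-a_g\zeta\|=\|U_g\cl JU_g\cl J\zeta-\zeta\|\le\eta^{1/2}.
\]
The standard representation of $M$ is contained in a multiple $H\otimes K$ of the
identity representation. Extending $a_g$ by zero, we may view it as a contraction in
$\pi(B)''\ovl\otimes B(K)$, with $\zeta\in H\otimes K$. Writing $T_g$ and $U_g$ for
their amplifications, we have
\[
\E_g\langle[a_g^*,T_g]\zeta,\zeta\rangle=
\E_g\langle U_g\zeta,a_g\zeta\rangle-\E_g\langle(U_g-T_g)\zeta,a_g\zeta\rangle
-\E_g\langle a_g^*\zeta,T_g^*\zeta\rangle .
\]
The first term is within $\eta^{1/2}$ of $1$. By (i) and Cauchy--Schwarz, each of the
other two has modulus at most $\vp$. By Kaplansky's density theorem, the $a_g^*$ are
weak limits of contractive finite matrices over $\pi(B)$, and these lift to
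contractive matrices over $B$. It remains to let $\eta\to0$.
\end{proof}

\section*{Words without a pivot}

\begin{proof}[Proof of Theorem \ref{test}]
Let $B=A_{I\setminus\N}$. If $\N\ne I$, take $\pi$, $H$, $G$, $U_g$, $T_g$ from
Proposition \ref{sync}, applied to the non-nuclear algebras of the family. If $\N=I$,
let $H=\bb C$, let $\pi$ be the identity of $B=\bb C$, and let $G=\bb Z/N$ with
$N\ge\vp^{-2}$.

Let $i\in\N$. Being infinite dimensional, $A_i$ contains pairwise orthogonal positive
elements $h_{i,g}$ ($g\in G$) of norm one. Choose a representation $\pi_i$ of $A_i$ on
a space $H_i$, and unit vectors $\xi_{i,g}\in H_i$, such that
$\langle\pi_i(h_{i,g'})\xi_{i,g},\xi_{i,g}\rangle$ equals $1$ for $g'=g$ and $0$
otherwise. Put
\[
K_i=H_i\otimes\ell_2(G),\qquad
\zeta_i=|G|^{-1/2}\sum\nolimits_g\xi_{i,g}\otimes e_g,\qquad
\wt H=\Big(\bigotimes\nolimits_{i\in\N}K_i\Big)\otimes H .
\]
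Let $\wt\pi$ be the representation of $A_I$ on $\wt H$ given by the $\pi_i\otimes1$
and $\pi$. Let $J\colon H\to\wt H$ be the isometry
$h\mapsto(\otimes_i\zeta_i)\otimes h$. Let $P_i$ be the projection onto
$\bb C\zeta_i\subset K_i$, tensored with the identity of the other factors. Then
\begin{equation}\label{proj}
P_iJ=J\quad\text{and}\quad P_i\text{ commutes with }\wt\pi(A_{I\setminus\{i\}}).
\end{equation}
A function $\Phi\colon G^{\N}\to B(H)$ defines an operator $\wt\Phi$ on $\wt H$, which
is diagonal on $\ell_2(G^\N)$ and acts trivially on the $H_i$. Write
${\bf g}=(g_i)_{i\in\N}$. For contractive matrices $y({\bf g})$ over $B$, the matrix
$x=\sum_{\bf g}(\otimes_ih_{i,g_i})\otimes y({\bf g})$ over $A_I$ is contractive, and
\begin{equation}\label{eval}
J^*\wt\pi(x)\wt\Phi J=\E_{\bf g}\,\pi(y({\bf g}))\Phi({\bf g}),\qquad
J^*\wt\Phi\,\wt\pi(x)J=\E_{\bf g}\,\Phi({\bf g})\pi(y({\bf g})).
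\end{equation}

\medskip\noindent{\it First case: $\N\ne I$.}
By Lemma \ref{low}, there is $g_0\in G$ such that $y\mapsto[\pi(y),T_{g_0}]$ has c.b.\
norm at least $1-2\vp$. Put $|{\bf g}|=g_0+\sum_{i\in\N}g_i$. Let $\wt T$, $\wt U$,
$\wt T^j$ be the operators associated with the functions $T_{|{\bf g}|}$,
$U_{|{\bf g}|}$, $T^j_{|{\bf g}|}$. Define
\[
\delta(x)=[\wt\pi(x),\wt T],\qquad f(x)=J^*\delta(x)J\qquad(x\in A_I).
\]
We have $\|f\|_{cb}\ge1-2\vp\ge1/2$. For $\N=\emptyset$ this is the choice of $g_0$.
Otherwise it follows from Lemma \ref{low} and \eqref{eval}, with
$y({\bf g})=y_{|{\bf g}|}$.

When one coordinate $g_i$ runs through $G$ and the others are fixed, $|{\bf g}|$ runs
through $G$. Hence Proposition \ref{sync} (i) gives
\begin{equation}\label{small}
\|P_i\wt T\|\le\vp,\qquad\|(\wt U-\wt T)P_i\|\le\vp\qquad(i\in\N).
\end{equation}
Let $w=(S_1,\dots,S_d)$ have no pivot, and let $x_t$ be a contractive matrix over
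$A_{S_t}$ for each $t$. By the Leibniz rule,
\[
f(x_1\cdots x_d)=\sum_{t=1}^d
J^*\,\wt\pi(x_1\cdots x_{t-1})\,\delta(x_t)\,\wt\pi(x_{t+1}\cdots x_d)\,J .
\]
We show that each term has norm at most $2\vp$. Since $t$ is not a pivot, one of the
following three things happens.
\begin{itemize}
\item[(a)] Some $j\notin\N$ is missing from $S_t$. Then $\wt T^j$ commutes with
$\wt\pi(A_{S_t})$, so $\delta(x_t)=[\wt\pi(x_t),\wt T-\wt T^j]$.
\item[(b)] Some $i\in\N$ is missing from $S_1\cup\cdots\cup S_t$. By \eqref{proj} we
may replace $\delta(x_t)$ by $P_i\delta(x_t)=[\wt\pi(x_t),P_i\wt T]$.
\item[(c)] Some $i\in\N$ is missing from $S_t\cup\cdots\cup S_d$. By \eqref{proj} we
may replace $\delta(x_t)$ by $\delta(x_t)P_i$. Since $\wt U$ commutes with
$\wt\pi(A_I)$, this equals $[\wt\pi(x_t),(\wt T-\wt U)P_i]$.
\end{itemize}
In each case we have a commutator with an operator of norm at most $\vp$, by
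Proposition \ref{sync} (ii) or by \eqref{small}. Thus $\|f\|_w\le2d\vp$.

\medskip\noindent{\it Second case: $\N=I$.}
Let $\chi$ be a faithful character of $\bb Z/N$, and put
\[
\Phi({\bf g})=\chi\Big(g_1+\sum\nolimits_{j<j'}g_jg_{j'}\Big),\qquad
f(x)=J^*\wt\pi(x)\wt\Phi J .
\]
By \eqref{eval}, $\|f\|_{cb}=1$. If $n=1$, a word without a pivot has only empty
terms, and $\|f\|_w=|f(1)|=0$. So let $n\ge2$ and let $w$ have no pivot.

There are indices $j\ne j'$ and $0\le t\le d$ such that $j\notin S_s$ for $s>t$ and
$j'\notin S_s$ for $s\le t$. Indeed, if some $j$ does not occur in $w$, take $t=0$.
Otherwise choose $j$ whose last occurrence $t$ is as early as possible. Every index
then occurs at a position $\ge t$. Since $t$ is not a pivot, some $j'$ occurs at no
position $\le t$. By \eqref{proj}, and since $\wt\Phi$ commutes with $\wt\pi(A_I)$,
\[
f(x_1\cdots x_d)=J^*\,\wt\pi(x_1\cdots x_t)\,P_{j'}\wt\Phi P_j\,
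\wt\pi(x_{t+1}\cdots x_d)\,J .
\]
It remains to check that $\|P_{j'}\wt\Phi P_j\|\le N^{-1/2}$. We may fix the
coordinates of ${\bf g}$ other than $g_j$ and $g_{j'}$. Then $\Phi$ becomes an
$N\times N$ matrix $\Phi(g,g')$, equal to $\chi(gg')$ up to unimodular factors in $g$
and in $g'$. Its norm is therefore $N^{1/2}$. For vectors $\zeta_j\otimes\eta$ and
$\eta'\otimes\zeta_{j'}$ in the ranges of $P_j$ and $P_{j'}$, we have
\[
\langle\wt\Phi(\zeta_j\otimes\eta),\eta'\otimes\zeta_{j'}\rangle
=N^{-1}\sum\nolimits_{g,g'}\Phi(g,g')\langle\eta_{g'},\eta'_g\rangle .
\]
Here $\eta_{g'}$ is the component of $\eta$ along $\xi_{j',g'}\otimes e_{g'}$, and
$\eta'_g$ is that of $\eta'$ along $\xi_{j,g}\otimes e_g$. By Bessel's inequality, the
right side has modulus at most $N^{-1/2}\|\eta\|\|\eta'\|$. Hence $\|f\|_w\le\vp$.
\end{proof}

\section*{Length for the minimal and maximal tensor products}

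In this section $Z$ is either the minimal or the maximal tensor product of
$A_1,\dots,A_n$, and $Z_S$ is the $C^*$-subalgebra generated by the $A_i$ with
$i\in S$.

\begin{defn}
A finite set $\cl W$ of words {\it generates $Z$ boundedly} if there is a constant $C$
with the following property. For every $k$, every $x\in M_k(Z)$ with $\|x\|<1$ is a
norm limit of sums
\[
\sum\nolimits_{w\in\cl W}x_{w,1}\cdots x_{w,d(w)}\qquad\text{with}\qquad
\sum\nolimits_{w\in\cl W}\prod\nolimits_t\|x_{w,t}\|\le C .
\]
Here $w=(S_1,\dots,S_{d(w)})$, and $x_{w,t}$ is a rectangular matrix over $Z_{S_t}$.
The {\it length} $L(Z)$ is the least $d$ for which the words of length $d$ whose terms
are singletons generate $Z$ boundedly. It is infinite if there is no such $d$.
\end{defn}

For $n=2$, this is the length studied in \cite{P1,P4}.

\begin{thm}\label{gen}
Assume that every $A_i$ is infinite dimensional. For a finite set $\cl W$ of words,
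the following are equivalent.
\begin{itemize}
\item[(i)] $\cl W$ generates $Z$ boundedly.
\item[(ii)] A single word of $\cl W$ generates $Z$ boundedly, with $C=1$.
\item[(iii)] Some word of $\cl W$ has a pivot.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (ii) implies (i). Assume (i). Passing to the quotient, we may take $Z=A_I$.
If no word of $\cl W$ has a pivot, the map $f$ in Theorem \ref{test} satisfies
\[
1/2\le\|f\|_{cb}\le C\max\nolimits_{w\in\cl W}\|f\|_w
\le2C\vp\max\nolimits_{w\in\cl W}d(w).
\]
This is impossible for small $\vp$, so (iii) holds.

Now let $t$ be a pivot of $w$ and put $T=I\setminus S_t\subset\N$. Then
$Z=A_T\otimes_{\min}Z_{S_t}$. For $i\in T$, approximate the identity of $A_i$ by
$\psi_i\phi_i$, where $\phi_i\colon A_i\to M_{k_i}$ and $\psi_i\colon M_{k_i}\to A_i$
are u.c.p. Taking a square root of the positive matrix $[\psi_i(e_{pq})]$, we can
write $\psi_i(y)=\alpha_i^*(y\otimes1)\alpha_i$ for a column $\alpha_i$ over $A_i$ of
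norm one. Hence any $x\in M_k(Z)$ with $\|x\|<1$ is a limit of products
$\alpha^*y\alpha$, where $\alpha=1_k\otimes\bigotimes_{i\in T}\alpha_i$ and $y$ is a
contractive matrix over $Z_{S_t}$.

Since the $A_i$ commute, $\alpha$ is a product of contractive matrices over the
algebras $A_i$ ($i\in T$), one for each $i$, in any order we like. The same is true of
$\alpha^*$. Every $i\in T$ occurs in $w$ both before and after position $t$. So we can
distribute these factors among the positions of $w$, inserting identity matrices where
needed. This proves (ii).
\end{proof}

\begin{cor}\label{len}
Assume that every $A_i$ is infinite dimensional. Then $L(Z)=2n-1$ if at most one of
the $A_i$ is non-nuclear, and $L(Z)=\infty$ otherwise.
\end{cor}

\begin{proof}
If a word in singletons has a pivot, the $n-1$ indices not at the pivot are nuclear,
and each occurs at least twice. Conversely, if $A_1,\dots,A_{n-1}$ are nuclear, the
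word $(\{1\},\dots,\{n-1\},\{n\},\{n-1\},\dots,\{1\})$ has a pivot.
\end{proof}

\begin{rem}\label{scalar}
The length $L_1$ of \cite{P4} is defined like $L$, but using only $k=1$. The final
remark there asks whether $L_1(A\otimes_{\min}B)<\infty$ implies
$A\otimes_{\min}B=A\otimes_{\max}B$. This can be answered using the theorem of
\cite{O2}, according to which every bounded unital homomorphism from a $C^*$-algebra
into $B(H)$ is similar to a $*$-homomorphism.

Let $A$ and $B$ be non-nuclear. Apply Lemma \ref{real} with $r(S)=0$ for $S\ne I$ and
$r(I)=N$. We obtain c.b.\ homomorphisms $u^N$ on $A\otimes_{\min}B$ whose
restrictions to $A$ and $B$ have c.b.\ norm at most $16$, while
$\|u^N\|_{cb}\to\infty$. If $L_1(A\otimes_{\min}B)$ were finite, the norms $\|u^N\|$
would be bounded. Then $\bigoplus_Nu^N$ would be bounded but not c.b., contradicting
\cite{O2}. So $L_1(A\otimes_{\min}B)<\infty$ forces $A$ or $B$ to be nuclear.
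\end{rem}

\begin{rk}
Two things are not settled here. If some $A_i$ is finite dimensional, conditions
(i)--(iii) of Theorem \ref{main} remain necessary but are no longer sufficient in
general (take $A_i=\bb C$), and we do not compute the exact constants. Also, we do not
know whether every non-nuclear $C^*$-algebra is liberal. Proposition \ref{sync}
removes the need for that property in the present questions, but does not establish
it.
\end{rk}

\end{document}
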